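\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the hydrostatic balance]{A short proof of the stabilizing
effect of the temperature on buoyancy-driven fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Said, Pandey and Wu proved that the hydrostatic balance is nonlinearly
stable in $H^2(\R^2)$ for the Boussinesq system with only vertical viscosity
and horizontal thermal diffusion. We give a short, self-contained proof of
their theorem. Every nonlinear term in the stability estimate is written as
the integral of a Jacobian against a third function, and one elementary
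inequality bounds all of these integrals. The argument uses a single Lyapunov
functional, requires no estimate of the pressure, and gives an explicit
smallness threshold.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the main theorem of
Ben Said, Pandey and Wu \cite{BPW}. That theorem concerns the two-dimensional
Boussinesq system
\begin{equation}\label{full}
\begin{cases}
\p_t U+U\cdot\na U=-\na P+\nu\,\p_{22}U+\Theta\,\mathbf e_2,
   \qquad x\in\R^2,\ t>0,\\
\p_t\Theta+U\cdot\na\Theta=\eta\,\p_{11}\Theta,\\
\na\cdot U=0,
\end{cases}
\end{equation}
for a velocity $U$, a pressure $P$ and a temperature $\Theta$, with constants
$\nu,\eta>0$ and $\mathbf e_2=(0,1)$. Systems of this type describe stratified
flows in the atmosphere and the ocean (see \cite{Maj}). In \eqref{full},
momentum diffuses only vertically and heat only horizontally.

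The hydrostatic balance is the steady state $U=0$, $\Theta=x_2$,
$P=\frac12x_2^2$. The deviation $(u,\theta,p)$ from this state obeys
\begin{equation}\label{pert}
\begin{cases}
\p_t u+u\cdot\na u=-\na p+\nu\,\p_{22}u+\theta\,\mathbf e_2,\\
\p_t\theta+u\cdot\na\theta+u_2=\eta\,\p_{11}\theta,\\
\na\cdot u=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
\end{cases}
\end{equation}
The obstacle to a uniform $H^2$ bound lies in the gradient of the vorticity
$\om=\p_1u_2-\p_2u_1$. Its energy balance contains terms such as
$\int\p_1u_1\,(\p_1\om)^2\,dx$, in which the derivatives point in the direction
without viscosity. It was discovered in \cite{BPW} that the coupling with the
temperature makes $\p_1u_2$ square integrable in space and time, and that this
is enough to control such terms.

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the inner product
of $L^2(\R^2)$, and we equip $H^2(\R^2)$ with the Hilbert norm
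$$
\|f\|_{H^2}^2=\|f\|^2+\|\Delta f\|^2 .
$$
Any other usual choice of norm changes the constants below by absolute factors
only. Solutions of \eqref{pert} are understood in the weak sense, the velocity
equation being tested against divergence-free fields.

\begin{thm}\label{main}
Let $\nu,\eta>0$, and set
$$
\delta=\min\Big\{\frac{\nu}{4+\nu^2},\,\frac{\eta}{4+\eta^2}\Big\},
\qquad \varepsilon=\frac{\delta}{200}.
$$
Suppose that $(u_0,\theta_0)\in H^2(\R^2)$, $\na\cdot u_0=0$ and
$\|u_0\|_{H^2}+\|\theta_0\|_{H^2}\le\varepsilon$. Then \eqref{pert} has a global
solution such that, for every $t\ge0$,
\begin{equation}\label{bound}
\begin{aligned}
&\|u(t)\|_{H^2}^2+\|\theta(t)\|_{H^2}^2
+\int_0^t\Big(\nu\|\p_2u\|_{H^2}^2+\eta\|\p_1\theta\|_{H^2}^2
+\frac\delta2\|\na u\|^2\Big)\,d\tau\\
&\qquad\le 2\big(\|u_0\|_{H^2}^2+\|\theta_0\|_{H^2}^2\big).
\end{aligned}
\end{equation}
It is the only solution with these data in
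$L^\infty_{\rm loc}([0,\infty);H^1(\R^2))$.
\end{thm}

Since $\|\p_1u_2\|\le\|\na u\|$ and the right-hand side of \eqref{bound} is at
most $2\varepsilon^2$, this is the full statement of \cite[Theorem 1.3]{BPW},
with explicit constants. The results of \cite{BPW} on the linearized system are
neither used nor reproved here.

The proof in \cite{BPW} estimates about twenty cubic integrals one at a time.
They come from an $H^1$ estimate, an $H^2$ estimate, and an estimate of
$\p_1u_2$ that involves the pressure. We show instead that the single functional
\begin{equation}\label{lyap}
L=\|u\|_{H^2}^2+\|\theta\|_{H^2}^2+2\delta\,\la\om,\p_1\theta\ra
\end{equation}
is nonincreasing. Because the correction is built from the vorticity, the
pressure does not enter its derivative and the two transport terms cancel. In
addition, we never expand the nonlinear terms into components. Each term that
survives in $L'$ is a value of the trilinear form
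$$
T(a,f,g)=\int_{\R^2}(\p_1a\,\p_2f-\p_2a\,\p_1f)\,g\,dx ,
$$
and the following lemma bounds all of them. Its point is that $a$ needs only a
vertical derivative, $g$ only a horizontal one, and $f$ only the mixed second
derivative, which either kind of dissipation supplies.

\begin{lem}\label{jac}
Let $a,f,g\in H^2(\R^2)$ satisfy
$$
\|a\|,\ \|\na f\|,\ \|g\|\le M,\qquad
\|\p_2a\|,\ \|\p_{12}f\|,\ \|\p_1g\|\le N .
$$
Then $|T(a,f,g)|=|T(g,f,a)|\le 3MN^2$.
\end{lem}

Several ingredients are borrowed. The idea of recovering the missing dissipation
from the temperature equation is that of \cite{BPW}, where the pairing
$\la\p_1u_2,\p_1\theta\ra$ plays the role of our $\la\om,\p_1\theta\ra$. Adding
such a cross term to the energy is the classical device of Shizuta and
Kawashima \cite{SK}, also familiar from hypocoercivity \cite{Vil}. The product
inequality \eqref{prod} below is a form of the anisotropic inequality of Cao and
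Wu \cite{CW}, and we include its short proof. The integration by parts behind
Lemma \ref{jac} is applied to several individual terms in \cite{BPW}, and our
uniqueness estimate is essentially the one given there. What we add is the
reduction of the whole nonlinear estimate to Lemma \ref{jac}.

We close with some related work. Ben Said and Ben Said \cite{BB} treated
\eqref{pert} on $\mathbb T\times\R$. An $H^1$ stability theorem on $\R^2$, which
does not bound second derivatives, is due to Zhou and Wu \cite{ZW}; see the
account in \cite[Section 1.2]{DW}. Kang, Lee and Nguyen \cite{KLN} proved $H^m$
stability when the two velocity components are dissipated in different
directions. Du and Wan \cite{DW} proved $H^2$ stability when viscosity and
thermal diffusion are both vertical, using a frequency decomposition and a cubic
correction of the energy. For the Navier--Stokes equations with vertical
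viscosity, Paicu and Zhu \cite{PZ} also close the $H^2$ estimate through the time
integrability of $\|\om\|^2$, which they obtain from symmetry and weighted
assumptions on the data. We know of no earlier proof of the $H^2$ theorem for
\eqref{pert} on $\R^2$ other than the one in \cite{BPW}.

Section \ref{sec2} proves Lemma \ref{jac}. Section \ref{sec3} proves
Theorem \ref{main}, including the construction of the solution.

\section{Proof of Lemma \ref{jac}}\label{sec2}

We first show that scalar or vector functions $F,G\in H^1(\R^2)$ satisfy
\begin{equation}\label{prod}
\big\|\,|F|\,|G|\,\big\|^2\le\|F\|\,\|\p_2F\|\,\|G\|\,\|\p_1G\| .
\end{equation}
By density we may take $F,G\in C_c^\infty$. Integrating $\p_2|F|^2$ and
$\p_1|G|^2$ along lines, from both ends, gives
$$
|F(x)|^2\le\int_\R\big(|F|\,|\p_2F|\big)(x_1,s)\,ds,\qquad
|G(x)|^2\le\int_\R\big(|G|\,|\p_1G|\big)(s,x_2)\,ds .
$$
The first bound depends only on $x_1$ and the second only on $x_2$. Multiplying
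them, integrating over $\R^2$ and using the Cauchy--Schwarz inequality proves
\eqref{prod}.

\begin{proof}[Proof of Lemma \ref{jac}]
The sum $T(a,f,g)+T(g,f,a)$ is the integral of the Jacobian of $ag$ and $f$,
which is zero. It therefore suffices to bound $T(a,f,g)$. One integration by
parts in $x_1$ gives
$$
T(a,f,g)=-\la a\,g,\ \p_{12}f\ra-\la a\,\p_2f,\ \p_1g\ra
-\la \p_1f\,g,\ \p_2a\ra .
$$
In each bracket the second entry has norm at most $N$. The first entry is a
product $FG$ with $F\in\{a,\p_1f\}$ and $G\in\{g,\p_2f\}$. Thus
$\|F\|,\|G\|\le M$ and $\|\p_2F\|,\|\p_1G\|\le N$, and \eqref{prod} gives
$\|FG\|\le MN$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We prove \eqref{bound} for a truncated system, where every computation is
legitimate, and then remove the truncation.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathbb P$ be the Leray projection and $J_n$ the Fourier projection onto
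$\{|\xi|\le n\}$. Consider the Friedrichs approximation
\begin{equation}\label{trunc}
\begin{cases}
\p_tu+J_n\mathbb P(u\cdot\na u)=\nu\,\p_{22}u+\mathbb P(\theta\,\mathbf e_2),\\
\p_t\theta+J_n(u\cdot\na\theta)+u_2=\eta\,\p_{11}\theta,
\end{cases}
\end{equation}
with data $J_n(u_0,\theta_0)$. This is an ordinary differential equation, with a
continuous quadratic right-hand side, in the Hilbert space of pairs
$(u,\theta)\in J_nL^2$ with $\na\cdot u=0$. It has a local solution, which is
$C^1$ in time with values in every $H^k$ and continues as long as its $L^2$ norm
stays bounded. Its vorticity satisfies
\begin{equation}\label{vort}
\p_t\om+J_n(u\cdot\na\om)=\nu\,\p_{22}\om+\p_1\theta .
\end{equation}
The projections are self-adjoint and commute with derivatives, and
$\mathbb Pu=J_nu=u$, $J_n\theta=\theta$. Hence they drop out of all the inner
products below. Put
$$
A=\|\p_2u\|_{H^2},\qquad B=\|\p_1\theta\|_{H^2},
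$$
$$
M^2=\|u\|_{H^2}^2+\|\theta\|_{H^2}^2,\qquad N^2=A^2+B^2+\|\om\|^2 .
$$

\medskip\noindent
\emph{Step 1. The nonlinear terms.}
Let $\psi_1=u_2$ and $\psi_2=-u_1$ (the derivatives of the stream function), and
let $\na^\perp=(-\p_2,\p_1)$. Since $\na\cdot u=0$,
\begin{equation}\label{perp}
\p_ju=\na^\perp\psi_j\quad(j=1,2),\qquad \Delta u=\na^\perp\om,\qquad
\|\na u\|=\|\om\| .
\end{equation}
Note also that $T(a,f,g)=\la\na^\perp a\cdot\na f,\,g\ra$. By \eqref{perp} and
Plancherel's theorem,
\begin{alignat*}{3}
\|a\|&\le M,\qquad&\|\p_2a\|&\le N\qquad
   &&\text{for } a\in\{\psi_j,\ \om,\ \p_j\om\},\\
\|\na f\|&\le M,\qquad&\|\p_{12}f\|&\le N\qquad
   &&\text{for } f\in\{\om,\ \theta,\ \p_j\theta\},\\
\|g\|&\le M,\qquad&\|\p_1g\|&\le N\qquad
   &&\text{for } g\in\{\psi_j,\ \Delta\theta\}.
\end{alignat*}
Lemma \ref{jac} therefore shows that each of
\begin{equation}\label{four}
T(\psi_j,\om,\p_j\om),\quad T(\om,\theta,\Delta\theta),\quad
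T(\psi_j,\p_j\theta,\Delta\theta),\quad T(\psi_1,\theta,\om)
\end{equation}
is at most $3MN^2$ in absolute value. The first and the last have the form
$T(g,f,a)$, and the other two have the form $T(a,f,g)$.

\medskip\noindent
\emph{Step 2. The energy.}
Take the $H^2$ inner product of \eqref{trunc} with $(u,\theta)$. The coupling
terms $\theta\,\mathbf e_2$ and $u_2$ cancel. Since $\la u\cdot\na h,h\ra=0$, the
$L^2$ part of the nonlinearity vanishes. By the same identity, \eqref{perp} and
$\na\times(u\cdot\na u)=u\cdot\na\om$, the remaining part consists of
\begin{align*}
\la\Delta(u\cdot\na u),\Delta u\ra
&=\la\na(u\cdot\na\om),\na\om\ra=\sum_{j}T(\psi_j,\om,\p_j\om),\\
\la\Delta(u\cdot\na\theta),\Delta\theta\ra
&=T(\om,\theta,\Delta\theta)+2\sum_{j}T(\psi_j,\p_j\theta,\Delta\theta).
\end{align*}
These are seven terms from the list \eqref{four}, counted with multiplicity.
Hence
\begin{equation}\label{energy}
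\frac{d}{dt}M^2+2\nu A^2+2\eta B^2\le 42\,MN^2 .
\end{equation}

\medskip\noindent
\emph{Step 3. The cross term.}
Pair \eqref{vort} with $\p_1\theta$, pair the $x_1$-derivative of the temperature
equation with $\om$, and add. The transport terms combine into
$\int u\cdot\na(\om\,\p_1\theta)\,dx=0$, and what is left is
$$
\frac d{dt}\la\om,\p_1\theta\ra+\la\om,\p_1u_2\ra
=\|\p_1\theta\|^2+\nu\la\p_{22}\om,\p_1\theta\ra+\eta\la\om,\p_{111}\theta\ra
-T(\psi_1,\theta,\om).
$$
Since $\p_1\om=\Delta u_2$ and $\|\na u_1\|=\|\p_2u\|$, we have
$$
\la\om,\p_1u_2\ra=\|\na u_2\|^2=\|\om\|^2-\|\p_2u\|^2 .
$$
Consequently
$$
\frac d{dt}\la\om,\p_1\theta\ra+\|\om\|^2
\le A^2+B^2+\nu AB+\eta B\|\om\|+3MN^2 .
$$
Double this inequality, use $2\nu AB\le\nu^2A^2+B^2$ and
$2\eta B\|\om\|\le\eta^2B^2+\|\om\|^2$, and add $A^2+B^2$ to both sides. This gives
\begin{equation}\label{cross}
2\frac d{dt}\la\om,\p_1\theta\ra+N^2\le(4+\nu^2)A^2+(4+\eta^2)B^2+6MN^2 .
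\end{equation}

\medskip\noindent
\emph{Step 4. The uniform bound.}
We have $\delta\le\frac14$ and $2|\la\om,\p_1\theta\ra|\le M^2$, so the functional
\eqref{lyap} satisfies $\frac34M^2\le L\le\frac54M^2$. By the definition of
$\delta$, adding $\delta$ times \eqref{cross} to \eqref{energy} yields
$$
\frac{dL}{dt}+\nu A^2+\eta B^2+(\delta-44M)N^2\le0 .
$$
As long as $M\le\delta/88$, which holds strictly at $t=0$, integration gives
\begin{equation}\label{apriori}
M(t)^2+\int_0^t\Big(\nu A^2+\eta B^2+\frac\delta2N^2\Big)\,d\tau
\le\frac43L(0)\le2M(0)^2 .
\end{equation}
In particular $M(t)\le\sqrt2\,\varepsilon<\delta/100$. By continuity, $M$ never
reaches $\delta/88$. The solution of \eqref{trunc} is therefore global and
satisfies \eqref{apriori} for all $t$. Since $J_n$ does not increase the $H^2$
norm, it satisfies \eqref{bound}.

\medskip\noindent
\emph{Step 5. Existence.}
Denote this solution by $w^n=(u^n,\theta^n)$. The sequence $w^n$ is bounded in
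$L^\infty(0,\infty;H^2)$. As $H^2\subset L^\infty$, both $u^n\cdot\na w^n$ and
$\p_tw^n$ are bounded in $L^\infty(0,\infty;L^2)$. By the Rellich and
Arzel\`a--Ascoli theorems, a subsequence converges to some $w=(u,\theta)$ in
$H^1_{\rm loc}(\R^2)$, locally uniformly in time, and hence weakly in $H^2$ at each
time. It follows that $u^n\cdot\na w^n\to u\cdot\na w$ weakly-$*$ in
$L^\infty(0,\infty;L^2)$. Since $J_n\to I$ strongly on $L^2$, we can pass to the
limit in \eqref{trunc}. Thus $w$ solves \eqref{pert}, with
$\na p=(I-\mathbb P)(\theta\,\mathbf e_2-u\cdot\na u)$, and \eqref{bound} follows
from the weak lower semicontinuity of norms.

\medskip\noindent
\emph{Step 6. Uniqueness.}
Let $\bar w=(\bar u,\bar\theta)\in L^\infty_{\rm loc}([0,\infty);H^1)$ be another
solution with the same data, and put $z=(v,\rho)=\bar w-w$. Because
$H^1\subset L^4$, the equations give $\p_tz\in L^\infty_{\rm loc}([0,\infty);H^{-1})$.
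Hence $\|z\|^2$ is absolutely continuous with derivative $2\la\p_tz,z\ra$
\cite[Chapter III, Lemma 1.2]{Tem}. The nonlinear terms of the two solutions
differ by $\bar u\cdot\na z+v\cdot\na w$, and $\la\bar u\cdot\na z,z\ra=0$. The
coupling terms cancel as before. Using \eqref{prod} with $F=v$ and $G=\na w$, and
then Young's inequality, we find
\begin{align*}
\frac12\frac d{dt}\|z\|^2+\nu\|\p_2v\|^2+\eta\|\p_1\rho\|^2
&=-\la v\cdot\na w,z\ra
\le\|w\|_{H^2}\,\|z\|^{\frac32}\|\p_2v\|^{\frac12}\\
&\le\nu\|\p_2v\|^2+C(\nu)\,\|w\|_{H^2}^{\frac43}\,\|z\|^2 .
\end{align*}
Since $\|w\|_{H^2}$ is bounded and $z(0)=0$, Gronwall's inequality gives $z=0$.
\end{proof}

\end{document}
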